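\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{O-minimal quotients and the universal cover\\ of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aff}{\operatorname{Aff}^{+}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

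\begin{document}
\maketitle

\begin{abstract}
Johnson showed that a definable quotient $X/E$ in a dense o-minimal structure $M$ becomes Hausdorff and locally Euclidean once a small part of $X$ is removed. He also used the universal cover of the projective line to build a quotient that cannot be eliminated over any parameters. We show that local copies of this example, which we call exotic spirals, are the only obstruction to making the first result global. After a small part of $X$ is removed, $X/E$ splits into finitely many open pieces. Each piece has finitely many continuous maps to exotic spirals, and confining each map to one turn gives a space definably homeomorphic to an open subset of a power of $M$. Consequently, $M$ eliminates imaginaries after naming parameters if and only if it has no exotic spiral. We also give a normal form for imaginaries, and a quotient that cannot be eliminated in any o-minimal expansion.
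\end{abstract}

\section{Introduction}

A structure $M$ has \emph{parametric elimination of imaginaries} if each of its definable quotients $X/E$ can be \emph{eliminated}, that is, injected into some $M^k$ by a map definable with parameters. Eleftheriou, Peterzil and Ramakrishnan \cite{EPR} asked whether every o-minimal structure has this property. They eliminated all quotients that are one-dimensional or carry a definable group structure. Johnson \cite{J0,J} found a two-dimensional counterexample. This leaves the following problem, raised explicitly by Dinis and Edmundo \cite{DE} alongside their characterization of the o-minimal structures with definable choice.

\begin{question}\label{q}
Which o-minimal structures have parametric elimination of imaginaries?
\end{question}

Johnson also proved that every quotient looks like a definable set locally. By the main theorem of \cite{J}, there is a definable open $X'\subseteq X$, with complement of lower dimension, such that the quotient topology on $X'/E$ is definable, Hausdorff and locally Euclidean. The theorem was later carried over to $p$-adically closed fields \cite{Jp}. It gives no control over the size of the Euclidean neighborhoods, and it does not say when finitely many suffice.

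We strengthen this theorem by describing the Euclidean neighborhoods (Theorem~\ref{main}). Their size is limited only by finitely many maps to local copies of Johnson's counterexample. This answers Question~\ref{q} (Theorem~\ref{criterion}). Johnson's counterexample disappears when addition is added to the language, so one might hope that the obstruction can always be removed by an o-minimal expansion. We show in \S\ref{sec:example} that it cannot.

The proof studies intervals that contain no point definable over a given parameter set. A point with an immediate successor in its definable closure, which is the starting point of \S\ref{sec:field}, already appears in the work of Hrushovski and Pillay on Skolem functions \cite[Appendix]{HP}. We attach a binding group, in the sense of Zilber and Hrushovski, to such a point and recover a projective line from it. The group theory in that step is a variant of the classifications of Macpherson, Mosley and Tent \cite{MMT} and of Tent \cite{Tent}. We prove the version we need directly.

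\subsection{Notation and conventions}

O-minimal structures are dense and have no endpoints. ``Definable'' allows parameters, and applies to imaginary sorts as well. We use the monotonicity theorem and the dimension theory of \cite{vdD}, extended to imaginaries as in \cite{J}. Independence always refers to this dimension. The code of a definable set $Z$ is written $\code Z$.

An \emph{interval field} is a definable real closed field whose underlying ordered set is an open interval of the home sort. For a real closed field $R$, let $\Aff(R)$ be the group of maps $s\mapsto\lambda s+c$ with $\lambda>0$, and let $\Pp^1(R)=R\cup\{\infty\}$. For $t\in\Pp^1(R)$ we fix a M\"obius map $\mu_t$ sending $t$ to $\infty$:
\[
\mu_t(s)=\frac1{t-s}\quad(t\ne\infty),\qquad \mu_\infty(s)=s.
\]

\subsection{Statement of results}

\begin{definition}\label{spiral}
Let $\iota$ be a definable partial function on $M$ and $P$ a definable $5$-ary relation. A \emph{chart at $a\in M$} consists of an interval field $R$ and a definable map $\theta:[a,\iota^2a)\to\Pp^1(R)$ such that:
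\begin{enumerate}
\item $a<\iota a$, the function $\iota$ maps $[a,\iota a)$ increasingly onto $[\iota a,\iota^2a)$, and $\theta\circ\iota=\theta$ on $[a,\iota a)$.
\item $\theta(a)=\infty$, and $\theta$ maps $(a,\iota a)$ increasingly onto $R$.
\item For $x\in[a,\iota a)$, the relation $P(x,y_1,\dots,y_4)$ holds exactly when all $y_i$ lie in $(x,\iota x)$ and
\[
\varphi(y_1)-\varphi(y_2)=\varphi(y_3)-\varphi(y_4),\qquad\text{where }\varphi=\mu_{\theta(x)}\circ\theta.
\]
\end{enumerate}
A \emph{spiral} is a triple $(I,\iota,P)$, where $I$ is an open interval, $\iota$ is continuous on $I$, and some definable family of charts contains a chart at every point of $I$. The spiral is \emph{exotic} if there is no definable $f:I\to M$ with $x<f(x)<\iota x$ for all $x\in I$.
\end{definition}

Thus a spiral looks locally like the universal cover of a projective line, and $(a,\iota a)$ is one turn. As in \cite[\S2.3]{J}, a spiral has a two-dimensional \emph{associated quotient}
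\[
\{(x,y,z):x\in I,\ x<y<z<\iota x\}/\!\sim,
\]
where $(x,y,z)\sim(x',y',z')$ means that $x=x'$ and $P(x,y,z,y',z')$ holds.

\begin{theorem}\label{main}
Let $M$ be o-minimal, let $X\subseteq M^n$ be definable and non-empty, and let $E$ be a definable equivalence relation on $X$. There is a definable set $X'$, open in $X$, such that:
\begin{enumerate}
\item $\dim(X\setminus X')<\dim X$.
\item The map $X'\to X'/E$ is open for the quotient topology.
\item $X'/E$ is a finite disjoint union of definable open sets $Y$ of the following kind. There are $m\ge0$, exotic spirals $(I_i,\iota_i,P_i)$, and continuous definable maps $\beta_i:Y\to I_i$ for $1\le i\le m$, such that for \emph{every} $a\in I_1\times\dots\times I_m$ the set
\[
Y_a=\{y\in Y: a_i<\beta_i(y)<\iota_i(a_i)\text{ for all }i\}
\]
is definably homeomorphic to an open subset of $M^{\dim Y}$.
\end{enumerate}
\end{theorem}

When $m=0$, the whole of $Y$ is definably homeomorphic to an open subset of $M^{\dim Y}$. Theorem~\ref{main} contains \cite[Theorem 1.3]{J}. Indeed, the open sets $Y_a$ cover $Y$, and two points of $Y$ are either separated by some $\beta_i$ or lie in a common $Y_a$. So $X'/E$ is locally Euclidean and Hausdorff. The other conclusions of that theorem follow from (2) by \cite[Lemmas 3.12 and 3.13]{J}.

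The spirals in Theorem~\ref{main} are needed whenever they exist.

\begin{theorem}\label{criterion}
For an o-minimal structure $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has parametric elimination of imaginaries.
\item Every two-dimensional definable quotient in $M$ can be eliminated.
\item $M$ has no exotic spiral.
\item In Theorem~\ref{main}, one can always take $m=0$.
\end{enumerate}
In particular, these hold if $M$ defines no infinite field.
\end{theorem}

Both theorems rest on a normal form for imaginaries, Theorem~\ref{normal}. Over $M$, every imaginary is interdefinable with a real tuple, a tuple from the fields attached to finitely many spirals, and an orbit of a subgroup of a product of affine groups.

\begin{proposition}\label{incurable}
There is an o-minimal structure $M$ with a two-dimensional definable quotient that cannot be eliminated in any o-minimal expansion of $M$.
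\end{proposition}

\section{A spiral that stays exotic}\label{sec:example}

\subsection{Johnson's spiral}

In Johnson's structure $(\Rr,<,\iota,P)$ we have $\iota x=x+\pi$, and $P(x,y_1,\dots,y_4)$ says that $x<y_i<x+\pi$ for all $i$ and
\[
\cot(y_1-x)-\cot(y_2-x)=\cot(y_3-x)-\cot(y_4-x).
\]
This is a spiral, with charts $y\mapsto-\cot(y-a)$. To see that the charts are uniformly definable, name the points of $(a,\iota a)$ with coordinates $0$ and $1$. Then $P(a,-)$ defines addition. The relation $P(x,y,z,z,y')$ defines harmonic conjugation, and $s^2$ is the harmonic conjugate of $1$ with respect to $s$ and $-s$. So multiplication is definable too.

Let $\sigma$ be the increasing homeomorphism of $\Rr$ with $\sigma(0)=0$, $\sigma(s+\pi)=\sigma(s)+\pi$ and $\tan\sigma(s)=2\tan s$. It lifts a M\"obius map, so it preserves $\iota$ and $P$.

\subsection{The construction}

Let $N_0$ be the expansion of $(\Rr,<,+)$ by all bounded sets definable in $\Rr_{\mathrm{an}}$. It is o-minimal by \cite{DvdD}, and it defines $\iota$, $P$, and the restriction of $\sigma$ to $[0,\pi]$. Let $N\succ N_0$ be the definable closure of $\Rr\cup\{\omega\}$, where $\omega>\Rr$.

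\begin{lemma}\label{finite}
Every finite element of $N$ is real. Consequently, every Dedekind complete interval of $N$ has real length.
\end{lemma}
\begin{proof}
Let $O$ be the group of finite elements, and write $N=\Lambda\oplus O$ as a $\mathbb Q$-vector space, with $\omega\in\Lambda$. The map $\lambda+o\mapsto2\lambda+o$ is an automorphism of $N$, since all the added predicates live on $O$. So if $f$ is definable in $N_0$ and $f(\omega)\in O$, then $f(2\omega)=f(\omega)$. By monotonicity, $f$ is eventually constant, and $f(\omega)\in\Rr$. For the last statement, note that no coset of $\Rr$ has a supremum in $N$.
\end{proof}

For $n\ge0$ let $J_n=(n\omega,(n+1)\omega)$. Define $u_n:J_n\to J_n$ by $u_n(n\omega+s)=n\omega+\sigma(s)$ for real $s>0$, and $u_n(x)=x$ elsewhere. Let $D_n\subseteq J_n^4$ be the relation
\[
D_n(x,y,x',y')\iff u_n(y)-u_n(x)=u_n(y')-u_n(x').
\]
Our structure is $M=(N,<,\iota,P,D_0,D_1,\dots)$. It contains the spiral $(N,\iota,P)$.

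\begin{lemma}
$M$ is o-minimal.
\end{lemma}
\begin{proof}
It suffices to consider the reduct to $<,\iota,P,D_0,\dots,D_l$. Let $u$ be the order automorphism of $N$ that equals $u_n$ on $J_n$ for $n\le l$ and is the identity elsewhere. It carries each of these $D_n$ to a relation definable from $+$. It preserves $P$ and the graph of $\iota$, except on tuples with entries on both sides of one of the points $0,\omega,\dots,l\omega$. The tuples of this kind that satisfy $P$, or lie on the graph of $\iota$, are within distance $\pi$ of that point. There $u$ is definable in $N$. So $u$ is an isomorphism from the reduct onto a structure whose relations are all definable in $N$.
\end{proof}

\begin{proposition}\label{stays}
The spiral $(N,\iota,P)$ is exotic in every o-minimal expansion of $M$.
\end{proposition}
\begin{proof}
Suppose an o-minimal expansion defines $f$ with $x<f(x)<\iota x$ for all $x$. For real $s$, write $f(n\omega+s)=n\omega+F_n(s)$.

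Fix $x_0$ with $x_0,\iota x_0\in J_n$. For $x$ with $x,\iota x\in J_n$, let $g(x)\in(x_0,\iota x_0)$ be the point satisfying $D_n(x,f(x),x_0,g(x))$. The function $g$ is definable and takes values in a Dedekind complete interval. By Lemma~\ref{finite}, any interval on which $g$ is continuous and strictly monotone has real length. By the monotonicity theorem, $g$ is therefore constant on $\{n\omega+s:s\gg0\}$ and on $\{(n+1)\omega+s:s\ll0\}$, where $s$ is real. So for each $n\ge1$ there are $c_n,c_n'\in(0,\pi)$ with
\begin{equation}\label{ends}
F_n(s)=s+c_n\quad(s\ll0),\qquad \sigma(F_n(s))=\sigma(s)+c_n'\quad(s\gg0).
\end{equation}

Let $W$ be the definable set of points near which $f$ is given, in a chart, by a M\"obius map. By (\ref{ends}), $W$ meets $n\omega+\Rr$ for every $n\ge1$. By o-minimality, $W$ contains $n\omega+\Rr$ for large $n$. Fix such an $n$. As $\Rr$ is connected, a single M\"obius map $\nu$ satisfies $\tan F_n(s)=\nu(\tan s)$ for all $s$. By the first part of (\ref{ends}), the complex fixed points of $\nu$ are exactly $\pm i$. By the second part, they are $\pm i/2$. This is a contradiction.
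\end{proof}

Proposition~\ref{incurable} follows from this and Proposition~\ref{obstruct} below, which shows that the quotient associated to an exotic spiral cannot be eliminated.

\section{Gaps in definable closure}

From now on, $M$ is an arbitrary o-minimal structure, and $\Mm$ is a monster model of its elementary diagram. Thus ``$0$-definable'' means ``$M$-definable''. The letters $A$ and $C$ denote small subsets of $\Mm^{\mathrm{eq}}$. We compute $\dcl$ in $\Mm^{\mathrm{eq}}$ and put
\[
\gen A=\dcl(A)\cap\Mm .
\]
In particular, $\gen\emptyset=M$.

\subsection{Preliminaries}

An \emph{$A$-atom} is a non-empty $A$-definable set whose elements all have the same type over $A$. A \emph{gap of $A$} is an open interval that has its endpoints in $\gen A\cup\{\pm\infty\}$ and contains no point of $\gen A$.

\begin{remark}\label{gaps}
\begin{enumerate}
\item Gaps of $A$ are $A$-atoms. A non-empty $A$-definable subset of $\Mm$ meets $\gen A$ or contains a gap of $A$. By induction on coordinates, every non-empty $A$-definable set contains an $A$-atom.
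\item Since $M$ is dense without endpoints, every gap of $A$ has an endpoint $c\in\gen A\setminus M$. The points of the gap realize $\tp(c)$.
\item If $x$ lies in a gap $J$ of $A$ and $y\in\gen{Ax}\setminus\gen A$, then some $A$-definable monotone bijection from $J$ onto a gap of $A$ sends $x$ to $y$.
\end{enumerate}
\end{remark}

Part (2) is the reason for working over a model. It lets us approach every gap from an endpoint whose type is non-algebraic.

A \emph{field point} is a point that lies in some interval field. This property depends only on the type of the point. Open subintervals of an interval field are definably order-isomorphic to the field, so monotonicity gives the following.

\begin{remark}\label{transfer}
If $y\in\gen{Ax}\setminus\gen A$, then $y$ is a field point if and only if $x$ is.
\end{remark}

We use four published results. A point $b$ is \emph{non-trivial} if there are open intervals $U\ni b$ and $U'$ and a definable continuous map $U\times U'\to\Mm$ that is strictly monotone in each variable.

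\begin{fact}[Trichotomy \cite{PS98}]\label{tri}
If $b$ is non-trivial and is not a field point, then some interval $U$ around $b$ can be identified with an interval in an ordered vector space over an ordered division ring, in such a way that every definable subset of $U^n$ is definable in the vector space.
\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{OPP}}]\label{opp}
A real closed field definable in an o-minimal expansion of a real closed field $R$ is definably isomorphic to $R$.
\end{fact}

Hence two interval fields are definably isomorphic as soon as they have open subintervals in definable bijection. The isomorphism is unique, because the fixed field of a definable automorphism is an infinite definable subfield. For the same reason, definable additive endomorphisms of an interval field are linear.

\begin{fact}[{\cite[Theorem 3.3 and Fact 4.3]{EPR}}]\label{epr}
Let $c_0<c\le\infty$. Suppose that each interval $(c_0,t)$ with $c_0<t<c$ carries an interval field. Then there are $c_1<c$ and a definable function $f$ with $x<f(x)<c$ for all $x\in(c_1,c)$.
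\end{fact}

(The first cited result makes some $(c_1,c)$ a generalized group-interval. The second gives definable choice there.)

\begin{fact}[\cite{PS05}]\label{solv}
A torsion-free group definable in an o-minimal expansion of a real closed field is solvable.
\end{fact}

We also use some basic facts freely; see \cite{vdD}. O-minimal ordered groups are abelian and have no non-trivial proper definable subgroups. O-minimal ordered fields are real closed. A definable equivalence relation on an interval has finitely many infinite classes. Centralizers in definable groups are definable, by the descending chain condition.

A \emph{line over $A$} is an $A$-definable linear order in $\Mm^{\mathrm{eq}}$ that is definably isomorphic, over some parameters, to an open interval of $\Mm$. It is a \emph{field line} if it is equipped with an $A$-definable ordered field structure. Part (1) of the next lemma is a known stable embeddedness result; compare \cite{HO}.

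\begin{lemma}\label{lines}
Let $L$ be the union of finitely many lines over $A$, and let $Z$ be a definable subset of a finite product of these lines.
\begin{enumerate}
\item $Z$ is definable over $A\cup L$.
\item If the lines are field lines, then $Z$ is definable over $A$ and a tuple from $L\cap\dcl(A\code Z)$. If also $Z\neq\emptyset$, then $Z$ has a point in $\dcl(A\code Z)$.
\item If the lines are field lines, then all elements of an $A$-atom have the same type over $A\cup L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Z$ be defined over a real tuple $s$. Choose a finite tuple $k$ from $L$ that minimizes $\dim(s/Ak)$. Let $x$ be a finite tuple from $L$, and let $y\in L\cap\dcl(Askx)$. Then $\dim(s/Akxy)=\dim(s/Akx)$, so $\dim(y/Akx)=0$ by additivity. As $y$ lies in a line, $y\in\dcl(Akx)$. Thus
\[
L\cap\dcl(Askx)=L\cap\dcl(Akx).
\]
The type of a point of a line is determined by its cut among the definable points of that line. By induction on the length of $x$, it follows that $\tp(x/Ak)\vdash\tp(x/Aks)$. So $Z$ is $Ak$-definable.

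(2) The usual proof of definable choice, using midpoints and $x\pm1$ one coordinate at a time, gives the second statement. For the first, apply it to the set of tuples $k$ that define $Z$ by the formula found in (1).

(3) Let $Q$ be an $A$-atom and $\psi(q,x)$ a formula over $A$, with $x$ ranging over a product of the lines. By (2), the set defined by $\psi(q,x)$ is definable, by a fixed formula, over $A$ and a tuple $k(q)$ from $L$, where $k$ is an $A$-definable function on $Q$. By (2) again, $k(Q)$ has an $A$-definable point. Since $Q$ is an atom, $k$ is constant. So the set does not depend on $q\in Q$.
\end{proof}

\subsection{Gaps without field points}

\begin{proposition}\label{rigid}
Let $J$ be a gap of $A$ whose points are not field points. Let $e$ be an imaginary with $\gen{Ae}=\gen A$. Then $\gen{Aex}=\gen{Ax}$ for every $x\in J$.
\end{proposition}
\begin{proof}
By symmetry, we may assume that the left endpoint $c$ of $J$ lies in $\Mm\setminus M$. Then $c$ is not a field point. Say that $x$ \emph{realizes $c^+$ over $C$} if $x>c$ and $x$ is below every element of $\gen C$ greater than $c$.

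\begin{claim}\label{germs}
A definable family $(g_t)$ of increasing functions, defined just to the right of $c$ and with limit $c$ at $c$, has only finitely many germs at $c^+$.
\end{claim}
\begin{proof}
Suppose not. Let the family be defined over $C\ni c$ and indexed by real tuples. By saturation, the germ of some $g_t$ is not the germ of any $C$-definable function. Let $x$ realize $c^+$ over $Ct$, and put $y=g_t(x)$. Then $y\notin\gen{Cx}$. Also $y\notin\gen{Ct}$, because $g_t$ is injective.

Take the least $j$ with $y\in\gen{Cxt_1\dots t_j}$, and let $C'=Ct_1\dots t_{j-1}$. Over $C'$, the points $x,t_j,y$ are pairwise independent but dependent. So $y=F(x,t_j)$ for a definable $F$ that is continuous and strictly monotone in each variable near $(x,t_j)$. Hence $x$ is non-trivial. Since $c\notin M$, we have $\tp(c)=\tp(x)$, so $c$ is non-trivial too.

Let $U$ be as in Fact~\ref{tri}. By Lemma~\ref{lines}(1) and compactness, the intersections of the graphs of the $g_t$ with $U^2$ belong to a definable family indexed by a subset of a power of $U$. This family is definable in the vector space. By quantifier elimination there, the germs are affine with finitely many possible slopes. They all have limit $c$, so there are finitely many of them, a contradiction.
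\end{proof}

Let $y\in\gen{Aex}\setminus\gen A$. The sets $A$ and $Ae$ have the same gaps. So $y=f(x)$, where $f:J\to J'$ is an $Ae$-definable monotone bijection onto a gap of $A$. Write $f=f_s$, where $s$ is a real tuple and $(f_t)$ is an $A$-definable family of bijections $J\to J'$, all monotone in the same direction. By Claim~\ref{germs} applied to $(f^{-1}\circ f_t)$, the $f_t$ have finitely many germs at $c^+$. These germs are linearly ordered, so each is fixed by all automorphisms over $A$.

Take $s'\equiv_A s$ independent from $s$ over $A$, and let $x'$ realize $c^+$ over $Ass'$. Then $f_s(x')=f_{s'}(x')$. The tuples $s$ and $s'$ are still independent over $Ax'$, so this common value lies in $\gen{Ax'}$. Finally, $x'\in J$, so $x'\equiv_{Ae}x$. Therefore $f(x)\in\gen{Ax}$.
\end{proof}

\subsection{Gaps with field points}\label{sec:field}

Call $b\in\Mm\setminus M$ an \emph{exotic point} if it is a field point and is an endpoint of a gap of some $A$. This depends only on $\tp(b)$. The goal of this subsection is the following.

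\begin{proposition}\label{projective}
Let $b$ be an exotic point. There is a $0$-definable spiral $(I,\iota,P)$ with $b\in I$ such that:
\begin{enumerate}
\item $\iota$ permutes the realizations of $\tp(b)$, and $(\iota^{-1}b,b)$ and $(b,\iota b)$ are gaps of $b$.
\item All increasing pairs from $(b,\iota b)$ have the same type over $b$.
\end{enumerate}
In particular, the spiral is exotic in $M$.
\end{proposition}

We begin with the binding group.

\begin{lemma}\label{binding}
Let $K$ be a field line over $A$, and let $J$ be an $A$-definable open interval that is definably order-isomorphic to $K$. Let $G$ be the group of definable permutations of $J$ that are elementary over $A$. Then $G$ is an $A$-definable group. Two points of $J$ lie in the same $G$-orbit if and only if they have the same type over $A\cup K$.
\end{lemma}
\begin{proof}
Let $\varphi:J\to K$ be a definable order isomorphism. The field structure that it pulls back to $J$ is definable over $A\cup J$, by Lemma~\ref{lines}(1). The map $\varphi$ is the unique definable isomorphism from that field to $K$. So $\code\varphi$ and all elements of $K$ lie in $\dcl(A\cup J)$.

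Let $Q$ be an $A$-atom consisting of codes of such isomorphisms. We claim that
\[
G=\{\varphi^{-1}\psi:\varphi,\psi\in Q\}.
\]
If $\varphi,\psi\in Q$, then they have the same type over $A\cup K$ by Lemma~\ref{lines}(3). So the map $\psi^{-1}(k)\mapsto\varphi^{-1}(k)$ is elementary over $A\cup K$. Conversely, let $g\in G$, and let $\hat g$ be its elementary extension to $\dcl(A\cup J)$. For $\psi\in Q$, the map
\[
\hat g(\psi)=(\hat g\restriction K)\circ\psi\circ g^{-1}
\]
lies in $Q$. So $\hat g\restriction K$ is a definable field automorphism, and is the identity. Thus $g=\hat g(\psi)^{-1}\psi$, proving the claim.

We have also seen that $G$ preserves types over $A\cup K$. If $x$ and $x'$ have the same type over $A\cup K$ and $\psi\in Q$, then some $\varphi\in Q$ satisfies $\varphi(x')=\psi(x)$. Then $\varphi^{-1}\psi$ sends $x$ to $x'$.
\end{proof}

\begin{lemma}\label{successor}
Let $b$ be exotic. There is a $0$-definable function $\iota$ that restricts to an increasing permutation of the realizations of $\tp(b)$, such that $(b,\iota b)$ is a gap of $b$. This gap is definably order-isomorphic to a field line over $b$.
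\end{lemma}
\begin{proof}
Suppose first that $b$ is the left endpoint of a gap $J_0$ of some $A$. Fix a $0$-definable family $\mathcal R$ of interval fields, one of which contains $b$. The members containing $b$ are pairwise isomorphic by unique definable isomorphisms. By compactness these isomorphisms form a definable family. Identifying the fields along them gives a field line $K$ over $b$. Let $d_0\in\gen b\cup\{\infty\}$ be the supremum of the right endpoints of the members containing $b$.

\begin{claim}\label{notinM}
If $(b,c)$ is a gap of $b$ and $c\le d_0$, then $c\notin M\cup\{\infty\}$.
\end{claim}
\begin{proof}
Otherwise, the condition ``$x<c$, and each $(x,t)$ with $x<t<c$ lies in a member of $\mathcal R$'' is $0$-definable. It holds of $b$, so it holds of some $c_0\in M$. Fact~\ref{epr} gives $c_1$ and $f$, which we may take over $M$ because $M\prec\Mm$. Since $[b,c)$ contains no point of $M$, we have $c_1<b$. Then $f(b)\in(b,c)\cap\gen b$, a contradiction.
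\end{proof}

Next we find $d\in\gen b$ with $b<d\le d_0$ such that $(b,d)$ is definably order-isomorphic to $K$. If $(b,d_0)$ meets $\gen b$, any point of the intersection works. Otherwise, Claim~\ref{notinM} shows that $d_0\in\Mm\setminus M$. Then $d_0$ realizes $\tp(b)$ and is a field point. So $[b,d_0]$ is covered by two overlapping interval fields, both isomorphic to $K$, and $d=d_0$ works.

Apply Lemma~\ref{binding} to $(b,d)$ over $b$. The gap $J_0$ lies in $(b,d)$. Its points have the same type over $A\cup K$ by Lemma~\ref{lines}(3), so $J_0$ lies in a single orbit. This orbit is convex, being the set of realizations of a $1$-type. It is $b$-definable, being the only orbit that accumulates at $b$. Its points all have the same type over $b$, so it is a gap $(b,b')$ of $b$, with $b'\le d$. In particular, it is definably order-isomorphic to $K$.

By Claim~\ref{notinM}, $b'\notin M$, so $b'$ realizes $\tp(b)$. Write $b'=\iota b$ with $\iota$ $0$-definable. Then $\iota$ is a monotone permutation of the realizations of $\tp(b)$ with $\iota x>x$. It is increasing, because $\iota b>b$ and $\iota^2b>\iota b$.

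If $b$ is instead the right endpoint of a gap, the same argument for the reversed order gives a gap $(b'',b)$ with $b''$ realizing $\tp(b)$. So $b$ is also a left endpoint of a gap, and the first case applies.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{projective})]
Take $\iota$ from Lemma~\ref{successor}. Since $\gen{\iota^{-1}b}=\gen b$, part (1) holds. Let
\[
\Gamma=\bigcup_{n\ge1}[\iota^{-n}b,\iota^nb].
\]
All points of $\Gamma$ realize $\tp(b)$. Let $\widetilde G$ be the group of elementary permutations of $\Gamma$ that are definable on each interval $[\iota^{-n}b,\iota^nb]$. Its elements are increasing and commute with $\iota$. For $x\in\Gamma$, let $G_x$ be the stabilizer of $x$.

Since $\Gamma\subseteq\dcl(\{x\}\cup(x,\iota x))$, restriction identifies $G_x$ with the group of Lemma~\ref{binding} for the interval $(x,\iota x)$ over $x$. So $G_x$ is an $x$-definable group. It is transitive on the $x$-atom $(x,\iota x)$, by Lemma~\ref{lines}(3). Any two points $x<y<\iota x$ lie in a common interval $(z,\iota z)$. Hence $\widetilde G$ is transitive on $\Gamma$, and then on the pairs $(x,y)$ with $x<y<\iota x$.

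\begin{claim}\label{affine}
The interval $J=(b,\iota b)$ carries an interval field $R$ such that $G_b$ acts on $J$ as $\Aff(R)$.
\end{claim}
\begin{proof}
The group $G_b$ acts faithfully on $J$ by increasing maps, so it is torsion-free. By Lemma~\ref{lines}(2), it is definably isomorphic to a group definable in the induced structure on a field line. So it is solvable, by Fact~\ref{solv}. Let $V$ be the center of the centralizer of the last non-trivial term of the derived series. Then $V$ is a non-trivial definable abelian normal subgroup.

The $V$-orbits on $J$ are permuted transitively by $G_b$, so none is a singleton. As $V$ acts by increasing maps, they are all infinite. So there are finitely many. Their boundary points in $J$ form a finite $G_b$-invariant set, which must be empty. Thus $V$ is transitive, and acts regularly because it is abelian. Choose $0\in J$, and identify $J$ with the ordered group $(V,+)$. Then $G_b=V\rtimes T$, where the stabilizer $T$ of $0$ acts by automorphisms of this ordered group.

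Suppose that $T$ is trivial. Then, for every $x\in\Gamma$, a non-trivial element of $G_x$ moves all points of $(x,\iota x)$ in the same direction. Take $x<y<\iota x$, and take non-trivial $g\in G_x$ and $h\in G_y$ that move points upward. Then $h^{-1}g$ moves $x$ down, $y$ up, and $\iota x$ down. So it has fixed points $u\in(x,y)$ and $v\in(y,\iota x)$. It therefore lies in $G_u$ and fixes $v\in(u,\iota u)$, so it is trivial. This is absurd, since it moves $x$.

So $T\ne1$. A non-trivial element of $T$ fixes only $0$, since its fixed points form a proper definable subgroup of $V$. Hence $T$ acts freely on $V^{>0}$, with infinite orbits. As before, there are finitely many orbits and no boundary points, so $T$ is transitive on $V^{>0}$. Put $t<t'$ if $t(v)<t'(v)$ for some $v>0$. By freeness and the intermediate value theorem, the inequality then holds for all $v>0$. This makes $T$ an o-minimal ordered group, so $T$ is abelian.

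Fix $1\in V^{>0}$. For $v>0$, let $t_v\in T$ send $1$ to $v$. Define $v\cdot v'=t_v(v')$, and extend by $(-v)\cdot v'=-t_v(v')$ and $0\cdot v'=0$. Since $T$ is an abelian group of automorphisms, this makes $V$ an ordered field $R$. It is real closed by o-minimality, and $G_b=\Aff(R)$.
\end{proof}

Part (2) follows, as $\Aff(R)$ is transitive on increasing pairs. Define $\theta:\Gamma\to\Pp^1(R)$ by $\theta(\iota^nb)=\infty$ and $\theta(\iota^ny)=y$ for $y\in J$. Through $\theta$, the group $\widetilde G$ acts on $\Pp^1(R)$.

\begin{claim}\label{weyl}
Some $w\in\widetilde G$ sends $b$ to $0$ and acts on $\Pp^1(R)$ as $s\mapsto-1/s$.
\end{claim}
\begin{proof}
First suppose that $g\in\widetilde G$ fixes $\infty$. Then $gb=\iota^nb$ for some $n$. As $G_{\iota^nb}=G_b$, the element $g$ normalizes $G_b$. So $g$ induces a definable increasing permutation of $R$ that normalizes the translation group $[G_b,G_b]$. Such a permutation is additive up to a translation, so it lies in $\Aff(R)$. In particular, the elements fixing both $\infty$ and $0$ act exactly as the positive scalings.

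By transitivity on pairs, there is $w\in\widetilde G$ with $w(b)=0$ and $w(0)=\iota b$. On $\Pp^1(R)$, it exchanges $0$ with $\infty$. It also exchanges $R^{>0}$ with $R^{<0}$, and is increasing on each. After composing with a scaling, we may assume $w(1)=-1$. Since $w$ normalizes the scalings,
\[
w(\lambda s)=\alpha(\lambda)w(s)\qquad(\lambda>0)
\]
for an automorphism $\alpha$ of $(R^{>0},\cdot)$. As $w(\lambda)=-\alpha(\lambda)$, the map $\alpha$ is decreasing. As $w^2$ acts as a scaling, $\alpha^2$ is the identity. So $\alpha$ fixes $\lambda\alpha(\lambda)$, which forces $\alpha(\lambda)=1/\lambda$.

Let $c=w(-1)>0$. The scaling $w^2$ sends $1$ to $c$ and $-1$ to $-1/c$. So $c=1$, and $w(s)=-1/s$ for all $s$.
\end{proof}

The translations are the identity together with the elements of $G_b$ that have no fixed point in $J$. So the relation $y_1-y_2=y_3-y_4$ on $J$ is $b$-definable. Write it as $P(b,y_1,\dots,y_4)$ with $P$ $0$-definable.

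Let $x\in J$, and let $g\in\widetilde G$ be $w$ followed by translation by $x$. Then $gb=x$, and $g$ acts on $\Pp^1(R)$ as $s\mapsto x-1/s$, which is $\mu_{\theta(x)}^{-1}$. Since $g$ is elementary, condition (3) of Definition~\ref{spiral} holds at $x$. It holds at $b$ by construction. So $R$ and $\theta\restriction[b,\iota^2b)$ form a chart at $b$.

The existence of a chart given by these formulas is a first-order property of $b$. As $b\notin M$, it holds on a $0$-definable open interval $I\ni b$, on which we may assume that $\iota$ is continuous. The resulting spiral is exotic because $(b,\iota b)$ contains no point of $\gen b$.
\end{proof}

We call the set $\Gamma$ in this proof the \emph{galaxy} of $b$. Its points are exotic and all have the same galaxy.

\begin{remark}\label{ingalaxy}
Let $J$ be a gap of $A$ that consists of field points. By Remark~\ref{gaps}(2), $J$ has an exotic endpoint $c\in\gen A$. By Proposition~\ref{projective}(1), $J$ lies in the galaxy of $c$.
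\end{remark}

\section{Imaginaries}

\subsection{Reduction to galaxies}

Let $\Gamma(A)$ be the union of the galaxies of the exotic points of $\gen A$.

\begin{proposition}\label{reduction}
Every imaginary $e$ lies in $\dcl(\gen e\cup\Gamma(e))$.
\end{proposition}
\begin{proof}
We prove the following by induction on $n$, and then take $C=\gen e$.
\begin{quote}
If $C\subseteq\Mm$ is small, $\gen{Ce}=\gen C$, and $e\in\dcl(Cx_1\dots x_n)$ for some $x_1,\dots,x_n\in\Mm$, then $e\in\dcl(C\cup\Gamma(C))$.
\end{quote}
The case $n=0$ is trivial. Otherwise, write $e=f(x_1,\dots,x_n)$ with $f$ $C$-definable. Let $D$ be the projection of $f^{-1}(e)$ to the first coordinate. This set is $Ce$-definable. For every $x\in D$, the element $e$ is definable from $Cx$ and $n-1$ further real elements. If $D$ meets $\gen C$, we are done by induction. If not, $D$ contains a gap $J$ of $Ce$, which is also a gap of $C$. Fix $x\in J$.

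\emph{Case 1: $x$ is a field point.} Let $C'=\gen{Cex}$, so that $\gen{C'e}=C'$. By Remarks~\ref{gaps}(3) and~\ref{transfer}, each point of $C'\setminus\gen C$ lies in a gap of $C$ consisting of field points. By Remark~\ref{ingalaxy}, it lies in $\Gamma(C)$. Hence $C'\subseteq\gen C\cup\Gamma(C)$ and $\Gamma(C')=\Gamma(C)$. The inductive hypothesis for $C'$ gives the result.

\emph{Case 2: $x$ is not a field point.} By Proposition~\ref{rigid}, the inductive hypothesis applies to $Cx$. By Remark~\ref{transfer}, $\gen{Cx}\setminus\gen C$ contains no field points, so $\Gamma(Cx)=\Gamma(C)$. Thus $e=g(x,z)$ for a $C$-definable $g$ and a finite tuple $z$ from $\Gamma(C)$.

The entries of $z$ are field points. Applying Remark~\ref{transfer} to one entry at a time shows that every point of $\gen{Cez}\setminus\gen{Ce}$ is a field point. No point of $J$ is a field point, so $J$ is still a gap of $Cez$. Therefore $g(x',z)=e$ for all $x'\in J$. Since $J$ is $C$-definable, $e\in\dcl(Cz)$.
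\end{proof}

\subsection{Frames and the normal form}

Let $(I,\iota,P)$ be a $0$-definable spiral. We fix a $0$-definable family of charts for it, and use only charts from this family. Let $x\in I$. A chart $(R,\theta)$ at a point $a$ with $x\in[a,\iota a)$ gives an increasing bijection
\[
\varphi_{\theta,x}=\mu_{\theta(x)}\circ\theta:(x,\iota x)\to R.
\]
So the fields of all these charts are isomorphic by unique definable isomorphisms. By compactness, identifying them gives a $0$-definable family of field lines $K_x$.

A \emph{frame at $x$} is a definable increasing bijection $(x,\iota x)\to K_x$ that turns $P(x,-)$ into the relation $y_1-y_2=y_3-y_4$. Each $\varphi_{\theta,x}$ is a frame. Definable additive maps are linear, so $\Aff(K_x)$ acts regularly on the set $F_x$ of frames, by composition on the left. In particular, the sets $F_x$ form a $0$-definable family.

\begin{remark}\label{framechange}
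Let $\theta$ and $\theta'$ be charts at $a$ and $a'$, and identify their fields. For $x\in I$ in both $(a,\iota a)$ and $(a',\iota a')$, write $\varphi_{\theta',x}=g(x)\circ\varphi_{\theta,x}$. Then the affine map $g(x)$ depends continuously on $x$. Indeed, near a given $x_0$ it is determined by the values of the two frames at two fixed points of $(x_0,\iota x_0)$, and these values are continuous in $x$.
\end{remark}

\begin{theorem}\label{normal}
For every imaginary $e$ there are
\begin{itemize}
\item an independent real tuple $b$ with $\gen b=\gen e$, and exotic points $\beta_1,\dots,\beta_m\in\gen b$, each with its spiral from Proposition~\ref{projective};
\item a tuple $k$ from $K_{\beta_1}\cup\dots\cup K_{\beta_m}$, independent over $b$;
\item a $b$-definable group $G\le\prod_i\Aff(K_{\beta_i})$ and a $b$-definable $G$-orbit $Q_0\subseteq\prod_iF_{\beta_i}$;
\item a $bk$-definable group $H\le G$ and an $H$-orbit $Q\subseteq Q_0$,
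\end{itemize}
such that $e$ is interdefinable with $(b,k,\code Q)$ and
\[
\dim(e/\emptyset)=|b|+|k|+\dim G-\dim H.
\]
\end{theorem}
\begin{proof}
Let $b$ be a basis of $\gen e$. It is finite, since $e$ is definable from a finite real tuple. By Proposition~\ref{reduction}, $e$ is definable from $b$ and the galaxies of finitely many exotic points $\beta_i\in\gen b$. Put $L=\bigcup_iK_{\beta_i}$ and $F=\prod_iF_{\beta_i}$. For any $\varphi\in F$, these galaxies lie in $\dcl(b\varphi\cup L)$, and hence so does $e$.

Choose a $b$-atom $Q_0\subseteq F$ and an $e$-atom $Q\subseteq Q_0$. By Lemma~\ref{lines}(3), the sets
\[
G=\{g:g\varphi\in Q_0\}\quad(\varphi\in Q_0),\qquad H=\{g:g\varphi\in Q\}\quad(\varphi\in Q)
\]
do not depend on $\varphi$. It follows that they are groups, with orbits $Q_0$ and $Q$, and that $H\le G$. The group $G$ is $b$-definable and $H$ is $e$-definable.

Fix $\varphi\in Q$, and write $e=f(\varphi,k')$ with $f$ $b$-definable and $k'$ a tuple from $L$. By Lemma~\ref{lines}(3), $f(\varphi',k')=e$ for every $\varphi'\in Q$. The set of $k'$ with this property is $e$-definable, so by Lemma~\ref{lines}(2) we may take $k'\in\dcl(e)$. By the same lemma, $H$ is definable over $b$ and a tuple $k''$ from $L\cap\dcl(e)$. Let $k$ be a maximal subtuple of $k'k''$ that is independent over $b$. Then $k'k''\in\dcl(bk)$, so $e$ is interdefinable with $(b,k,\code Q)$.

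Finally, $Q_0$ is a $bk$-atom by Lemma~\ref{lines}(3), so $\dim(\varphi/bk)=\dim G$. Similarly $\dim(\varphi/e)=\dim H$. Since $bk\in\dcl(e)$ and $e\in\dcl(bk\varphi)$, additivity gives $\dim(e/bk)=\dim G-\dim H$.
\end{proof}

\subsection{Exotic spirals obstruct elimination}

\begin{proposition}\label{obstruct}
The quotient associated to an exotic spiral $(I,\iota,P)$ in $M$ cannot be eliminated.
\end{proposition}
\begin{proof}
By compactness, there is $b\in I(\Mm)$ such that $(b,\iota b)$ contains no point of $\gen b$. Then $b\notin M$, and the charts show that $b$ is a field point. So $b$ is exotic, and $\iota b$ is its successor in $\gen b$. By Proposition~\ref{projective}(2), all increasing pairs from $(b,\iota b)$ have the same type over $b$. Hence the fiber $Z$ of the associated quotient over $b$ is a $b$-atom.

A frame $\varphi$ identifies $Z$ with $K_b^{>0}$, via $(b,y,z)\mapsto\varphi(z)-\varphi(y)$. The order on $Z$ and the maps $v\mapsto2v$ and $v\mapsto3v$ do not depend on $\varphi$, so they are $b$-definable.

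Suppose that the quotient has a $0$-definable injection into some $\Mm^l$. Some coordinate $h$ is non-constant on $Z$. As $Z$ is a line and an atom over $b$, the map $h$ is a monotone bijection from $Z$ onto a gap $J$ of $b$. The points of $J$ are field points, so $J$ has an exotic endpoint $c\in\gen b\setminus M$. By exchange, $\gen c=\gen b$. Thus $J$ is one of the two gaps of $c$ adjacent to $c$. By Proposition~\ref{projective}, all increasing pairs from $J$ have the same type over $b$. Pulling back along $h$, the pairs $(v,2v)$ and $(v,3v)$ have the same type over $b$, which is absurd.
\end{proof}

This also completes the proof of Proposition~\ref{incurable}.

\section{Euclidean coordinates on quotients}

The normal form gives coordinates on a quotient once a chart has been chosen in each spiral. If the charts are independent from the point under consideration, then generic continuity shows that the coordinates respect the topology, as in \cite{J}. Theorem~\ref{main} concerns \emph{all} charts. So we must show that changes of coordinates are continuous even at non-generic points.

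\subsection{Coordinates on cosets}

Let $R_1,\dots,R_m$ be $C$-definable interval fields, and let $\Aa=\prod_i\Aff(R_i)$. Write $g\in\Aa$ as $(g_1,\dots,g_{2m})$, listing the $m$ slopes first and then the $m$ constant terms. Thus $g_j\in\Lambda_j$, where $\Lambda_j=(R_j^{>0},\cdot)$ for $j\le m$ and $\Lambda_j=(R_{j-m},+)$ for $j>m$. We write each $\Lambda_j$ multiplicatively, with neutral element $1$. The group $\Aa$ is an open box in $\Mm^{2m}$, and its operations are continuous.

Let $\Aa_j$ be the subgroup of elements whose first $j$ coordinates are neutral. If $h\in\Aa_{j-1}$, then $hg$ has the same first $j-1$ coordinates as $g$, and $(hg)_j=h_jg_j$. For a definable subgroup $H\le\Aa$, put
\[
S(H)=\{j:H\cap\Aa_{j-1}\not\subseteq\Aa_j\}.
\]
For $j\in S(H)$, the homomorphism $h\mapsto h_j$ maps $H\cap\Aa_{j-1}$ onto $\Lambda_j$, since $\Lambda_j$ has no non-trivial proper definable subgroups. This gives the following version of Mal'cev coordinates.

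\begin{lemma}\label{malcev}
\begin{enumerate}
\item For $g\in\Aa$ and $s\in\prod_{j\in S(H)}\Lambda_j$, there is a unique element $\rho_H(g,s)\in Hg$ whose $S(H)$-coordinates are $s$. In particular, $\dim H=|S(H)|$.
\item Let $(H_z)$ be a $C$-definable family of subgroups, indexed by an open subset of $\Mm^r$, with $S(H_z)=S$ constant. Let $z_0$ be generic over $C$. Then $(z,g,s)\mapsto\rho_{H_z}(g,s)$ is continuous at $(z_0,g,s)$ for all $g$ and $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Go through the indices $j\in S(H)$ in increasing order. At each one, multiply on the left by an element of $H\cap\Aa_{j-1}$ that changes the $j$th coordinate to $s_j$. This proves existence. For uniqueness, let $1\ne h\in H$, and take the least $j$ with $h\notin\Aa_j$. Then $j\in S(H)$, and left multiplication by $h$ changes the $j$th coordinate.

(2) For $j\in S$, definable choice gives a $C$-definable function $\eta_j(z,\lambda)\in H_z\cap\Aa_{j-1}$ with $j$th coordinate $\lambda$. Given $\lambda_0\in\Lambda_j$, choose $\lambda_1\in\Lambda_j$ generic over $Cz_0\lambda_0$. The function
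\[
(z,\lambda)\mapsto\eta_j(z,\lambda\lambda_1^{-1})\,\eta_j(z,\lambda_1)
\]
also takes values in $H_z\cap\Aa_{j-1}$ and has $j$th coordinate $\lambda$. It is continuous at $(z_0,\lambda_0)$, because $(z_0,\lambda_0\lambda_1^{-1})$ and $(z_0,\lambda_1)$ are both generic over $C$. So each step of the construction in (1) can be carried out continuously at the relevant point. By uniqueness, the result does not depend on these choices.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{criterion}}

We work in $\Mm$, where $X$ and $E$ are $0$-definable. Let $\pi:X\to X/E$ be the quotient map. Call $x\in X$ \emph{generic} if $\dim(x/\emptyset)=\dim X$. By the frontier inequality, a $C$-definable subset of $X$ is a neighborhood in $X$ of each of its points that is generic over $C$. Say that a partial map $f:X\to\Mm^d$ is \emph{good at $x$} if it is defined on a neighborhood of $x$, is continuous at $x$, and sends neighborhoods of $x$ to neighborhoods of $f(x)$.

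Let $e$ be the image of a generic point of $X$, and take the data of Theorem~\ref{normal} for $e$. Let $(I_i,\iota_i,P_i)$ be the spiral of $\beta_i$. The definition of $S(-)$ applies to $G$ and $H$. Put $S_1=S(G)$ and $S_0=S(H)\subseteq S_1$, so that
\[
d:=\dim(e/\emptyset)=|b|+|k|+|S_1\setminus S_0|.
\]
The data are values of $0$-definable functions: $b,k,Q$ are functions of $e$; the points $\beta_i$, the group $G=G_b$ and the orbit $Q_0$ are functions of $b$; and $H=H_{b,k}$. Choose a $0$-definable set $Y\ni e$ in $X/E$ on which these functions are defined and satisfy the same first-order conditions. That is, $\beta_i\in I_i$, the groups $H\le G$ have index sets $S_0\subseteq S_1$ and orbits $Q\subseteq Q_0$, and $y\mapsto(b(y),k(y),Q(y))$ is injective.

Let $\theta=(\theta_1,\dots,\theta_m)$ be a tuple of charts at $a\in\prod_iI_i$, with fields $R_i$. Define $Y_a$ as in Theorem~\ref{main}, and let $y\in Y_a$. Identify $K_{\beta_i(y)}$ with $R_i$. Identify $\Aa$ with $\prod_iF_{\beta_i(y)}$ by $g\mapsto g\varphi_\theta$, where $\varphi_\theta=(\varphi_{\theta_i,\beta_i(y)})_i$. Then $Q_0$ becomes a right coset of $G$, and $Q$ becomes a right coset of $H$.

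Let $\pr$ be the projection to the coordinates in $S_1\setminus S_0$. Let $w(y)$ be the image under $\pr$ of the element of $Q$ whose $S_0$-coordinates are neutral. By Lemma~\ref{malcev}(1), this recipe gives a bijection from the right $H$-cosets inside $Q_0$ to $\prod_{j\in S_1\setminus S_0}\Lambda_j$. So we have an injection
\[
\tau_\theta:Y_a\to\Mm^d,\qquad y\mapsto(b(y),k(y),w(y)),
\]
definable uniformly in $\theta$.

\begin{lemma}\label{good}
Let $x\in X$ be generic with $\pi(x)=e$. For every tuple $\theta$ of charts at a point $a$ with $e\in Y_a$, the map $\tau_\theta\circ\pi$ is good at $x$.
\end{lemma}
\begin{proof}
The set $\pi^{-1}(Y)$ is a neighborhood of $x$, and the maps $\beta_i\circ\pi$ are continuous at $x$. So $\tau_\theta\circ\pi$ is defined near $x$.

Choose $a^0$ independent from $x$, with each $a_i^0$ slightly below $\beta_i(e)$, so that $e\in Y_{a^0}$. Then choose charts $\theta^0$ at $a^0$ whose parameters are independent from $x$ over $a^0$. Let $C$ consist of $a^0$ and these parameters, and let $f=\tau_{\theta^0}\circ\pi$. The point $x$ is generic over $C$, so $f$ is continuous at $x$. Also $f(x)$ is interdefinable with $e$ over $C$, so it is generic in $\Mm^d$ over $C$.

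Any neighborhood of $x$ contains a neighborhood $U$, cut out by a box, whose parameters are independent from $Cx$. Then $f(x)$ is generic over parameters defining $f(U)$, so it lies in the interior of $f(U)$. Thus $f$ is good at $x$.

Now consider $\theta$. Identify its fields with those of $\theta^0$ by the unique definable isomorphisms. These are homeomorphisms, and they are compatible with the identifications of both with the $K_{\beta_i}$. From here on, let $z=(b,k)$ be a variable. Write $f(x)=(z_0,w_0)$ and $z_0=(b_0,k_0)$. As $z_0$ is generic over $C$, the objects $\beta_i$, $G_b$, $Q_0$ and $H_z$ are defined, with the properties listed above, for all $z$ near $z_0$.

In the coordinates given by $\theta^0$, let $\gamma(b)$ be the element of $Q_0$ with neutral $S_1$-coordinates. The function $\gamma$ is $C$-definable, so it is continuous at $b_0$. Write $\varphi_{\theta^0}=g(b)\varphi_\theta$. By Remark~\ref{framechange}, $g$ is continuous at $b_0$. Passing from $\theta^0$ to $\theta$ multiplies $Q_0$ and $Q$ on the right by $g(b)$. Therefore $\tau_\theta\circ\pi=\Phi\circ f$ near $x$, where
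\[
\Phi(z,w)=\Bigl(z,\ \pr\rho_{H_z}\bigl(\rho_{G_b}(\gamma(b),(1,w))\cdot g(b),\,1\bigr)\Bigr).
\]
Here $(1,w)$ is the $S_1$-tuple that is neutral on $S_0$ and equals $w$ on $S_1\setminus S_0$.

The map $\Phi$ permutes $U_0\times\prod_{j\in S_1\setminus S_0}\Lambda_j$ for a neighborhood $U_0$ of $z_0$. Its inverse is given by the same formula, with $\gamma(b)g(b)$ and $g(b)^{-1}$ in place of $\gamma(b)$ and $g(b)$. By Lemma~\ref{malcev}(2), both $\Phi$ and $\Phi^{-1}$ are continuous at every point with $z=z_0$. So $\Phi\circ f$ is good at $x$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
For $Y$ as above, let $X_Y$ be the set of points $x$ in the interior of $\pi^{-1}(Y)$ such that
\begin{itemize}
\item each $\beta_i\circ\pi$ is continuous at $x$, and
\item $\tau_\theta\circ\pi$ is good at $x$ whenever $\theta$ is a tuple of charts at a point $a$ with $\pi(x)\in Y_a$.
\end{itemize}
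This set is $0$-definable. The generic points of $X$ outside $X_Y$ form a set that is type-definable over $\emptyset$, and by Lemma~\ref{good} its image omits $e$. After shrinking $Y$ around $e$, we may therefore assume that $X_Y$ contains every generic point of $\pi^{-1}(Y)$. This property passes to $0$-definable subsets of $Y$, because the preimage of such a subset is a neighborhood of each of its generic points.

By compactness, finitely many such sets $Y$ cover the images of all generic points of $X$. Shrink them so that they are disjoint and still cover these images. Let $X'$ be the union of the interiors in $X$ of the corresponding sets $X_Y$. Then $X'$ is open and contains every generic point, which proves (1). Replace each $Y$ by $Y\cap\pi(X')$, and discard the empty ones.

The sets $X'\cap\pi^{-1}(Y)$ are open, so the sets $Y$ are open in $X'/E$. The maps $\beta_i\circ\pi$ are continuous on $X'\cap\pi^{-1}(Y)$, so the $\beta_i$ are continuous on $Y$. Let $\theta$ be a tuple of charts at $a$. On the open set $X'\cap\pi^{-1}(Y_a)$, the map $\tau_\theta\circ\pi$ is good at every point, so it is a continuous open map to $\Mm^d$. Its fibers are exactly the $E$-classes in this set. Hence $\pi$ is open on this set, and $\tau_\theta$ is a homeomorphism from $Y_a$ onto an open subset of $\Mm^d$.

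The sets $Y_a$ cover $Y$. So (2) holds, $\dim Y=d$, and (3) holds. The spirals are exotic by Proposition~\ref{projective}. The sets $X'$ and $Y$, the maps $\beta_i$, and the family $(\tau_\theta)$ are $0$-definable, and the properties just proved of them are first-order. So they hold in $M$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{criterion})]
The implication (1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) is Proposition~\ref{obstruct}, and (3)$\Rightarrow$(4) follows from Theorem~\ref{main}. For (4)$\Rightarrow$(1), use induction on $\dim X$. The set $X'/E$ is a finite union of sets that can be eliminated. The rest of $X/E$ is a quotient of a subset of $X\setminus X'$, which has smaller dimension. Using parameters from $M$, the finitely many injections can be combined into one. The last statement holds because the charts of a spiral involve definable real closed fields.
\end{proof}

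The proof of Proposition~\ref{stays} uses the Dedekind completeness of a single turn, which is not a first-order property. So we do not know the answer to the following.

\begin{question}
Is there a complete o-minimal theory with a definable quotient that cannot be eliminated in any o-minimal expansion of any of its models?
\end{question}

\begin{thebibliography}{99}

\bibitem{DvdD} J. Denef and L. van den Dries. $p$-adic and real subanalytic sets. \emph{Ann. of Math.} 128 (1988), 79--138.

\bibitem{DE} B. Dinis and M. J. Edmundo. On definable Skolem functions and trichotomy. arXiv:2207.11339.

\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{EPR} P. Eleftheriou, Y. Peterzil and J. Ramakrishnan. Interpretable groups are definable. \emph{J. Math. Log.} 14 (2014). Numbering follows arXiv:1110.6581.

\bibitem{HO} A. Hasson and A. Onshuus. Embedded o-minimal structures. \emph{Bull. London Math. Soc.} 42 (2010), 64--74.

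\bibitem{HP} E. Hrushovski and A. Pillay. On NIP and invariant measures. \emph{J. Eur. Math. Soc.} 13 (2011), 1005--1061.

\bibitem{J0} W. Johnson. A pathological o-minimal quotient. arXiv:1404.3175.

\bibitem{J} W. Johnson. Interpretable sets in dense o-minimal structures. \emph{J. Symb. Log.} 83 (2018). Numbering follows arXiv:1911.10077.

\bibitem{Jp} W. Johnson. Topologizing interpretable groups in $p$-adically closed fields. arXiv:2205.00749.

\bibitem{MMT} D. Macpherson, A. Mosley and K. Tent. Permutation groups in o-minimal structures. \emph{J. London Math. Soc.} 62 (2000), 650--670.

\bibitem{OPP} M. Otero, Y. Peterzil and A. Pillay. On groups and rings definable in o-minimal expansions of real closed fields. \emph{Bull. London Math. Soc.} 28 (1996), 7--14.

\bibitem{PS98} Y. Peterzil and S. Starchenko. A trichotomy theorem for o-minimal structures. \emph{Proc. London Math. Soc.} 77 (1998), 481--523.

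\bibitem{PS05} Y. Peterzil and S. Starchenko. On torsion-free groups in o-minimal structures. \emph{Illinois J. Math.} 49 (2005), 1299--1321.

\bibitem{Tent} K. Tent. Sharply $n$-transitive groups in o-minimal structures. \emph{Forum Math.} 12 (2000), 65--75.

\end{thebibliography}

\end{document}
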